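\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gen}{\mathtt{Gen}}
\newcommand{\Enc}{\mathtt{Enc}}
\newcommand{\Dec}{\mathtt{Dec}}
\newcommand{\Lay}{\mathtt{Layer}}
\newcommand{\Head}{\mathtt{Head}}
\newcommand{\Sign}{\mathtt{Sign}}
\newcommand{\pk}{\mathit{pk}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\vk}{\mathit{vk}}
\newcommand{\ct}{\mathit{ct}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
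\newcommand{\bits}{\{0,1\}}

\title{Bounded Chosen-Ciphertext Security from Any Public-Key Encryption:\\ Sublinear Keys and Ciphertexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is not known whether public-key encryption secure against chosen-plaintext attacks (CPA) implies encryption secure against chosen-ciphertext attacks (CCA). The known generic constructions reach a bounded form of CCA security. They withstand $q$ decryption queries, for a number $q$ fixed at key generation, and their keys and ciphertexts grow at least linearly with $q$. We show that this linear cost is unnecessary.

From any CPA-secure scheme we construct, in a black-box way, a scheme with keys of size $n\cdot\poly(\lambda)$ and ciphertexts of size $k\cdot\poly(\lambda)$ that withstands $q=nk^2$ adaptive decryption queries. Here $\lambda$ is the security parameter and $n,k$ can be chosen freely. In particular, all sizes and running times can be $q^{1/3}\cdot\poly(\lambda)$. Alternatively, the ciphertexts can be made independent of $q$. The keys can also be made independent of $q$, and then the sender may choose $q$ at encryption time. Only rejected queries count towards the bound.

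Our decryption algorithm measures how much of a chain of re-encryptions is well formed, and compares the result to a noisy threshold. This makes its answers differentially private with respect to each of many underlying keys. The security proof uses this privacy to replace all adaptive queries by one non-adaptive batch.
\end{abstract}

\section{Introduction}

An encryption scheme is CPA-secure if an eavesdropper learns nothing from a ciphertext. An active attacker can do more than listen. It can send ciphertexts of its own to the receiver, watch how they are treated, and choose the next ones accordingly. CCA security \cite{NY90,RS91,DDN00} protects against such an attacker, and it is the standard requirement for public-key encryption.

Whether every CPA-secure scheme can be turned into a CCA-secure one is a basic open problem in cryptography. A transformation is known given an additional primitive, such as non-interactive zero knowledge \cite{NY90,DDN00}, a hinting pseudorandom generator \cite{KW19}, or symmetric encryption secure for key-dependent messages \cite{KMT19}. Injective trapdoor functions also suffice \cite{HKW20}. On the negative side, Gertner, Malkin and Myers \cite{GMM07} ruled out black-box constructions whose decryption algorithm never calls the underlying encryption algorithm.

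A second line of work asks how close one can get with \emph{no} additional assumption. Pass, shelat and Vaikuntanathan \cite{PSV06} obtained non-malleability, which amounts to security against one non-adaptive batch of decryption queries. Cramer et al.\ \cite{CHH07} obtained security against any number $q$ of adaptive queries that is fixed in advance. Choi, Dachman-Soled, Malkin and Wee \cite{CDMW08} achieved both together by a black-box construction, whose rate was later improved \cite{CDTV16,CDMW18}. Coretti, Dodis, Tackmann and Venturi \cite{CDTV16} also handled any number of queries up to the first rejection.

To our knowledge, in all generic constructions that withstand $q$ adaptive queries, both the keys and the ciphertexts have size at least linear in $q$. Shorter ciphertexts are known when the underlying scheme has homomorphic structure \cite{CHH07,TW14}. Linear growth is a serious limitation: the guarantee covers only attackers who ask fewer queries than there are bits in a single ciphertext. We ask whether it is inherent, and answer that it is not.

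\medskip
The attack that we consider is the following game, with a parameter $q$. The \texttt{Challenger} samples a key pair $(\pk,\sk)$ and a uniform bit $b$. The \texttt{Adversary} receives $\pk$ and makes requests of three kinds, in any order.
\begin{enumerate}
\item \textbf{Challenge} (exactly once). It sends messages $m_0,m_1$ and receives an encryption $\ct^*$ of $m_b$. From then on it may not submit $\ct^*$ for decryption.
\item \textbf{Adaptive query.} It sends a ciphertext and receives its decryption, which may be the rejection symbol $\bot$. This is allowed as long as fewer than $q$ earlier adaptive queries were rejected.
\item \textbf{Batch} (at most once). It sends a list of ciphertexts and receives all their decryptions. After that it may submit no more ciphertexts.
\end{enumerate}
At the end the \texttt{Adversary} outputs a bit $b'$. We call a scheme \emph{CCA-secure up to $q$ rejections} if $\Pr[b'=b]\le\frac12+\negl(\lambda)$ for every efficient \texttt{Adversary}.

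\begin{remark}
An adversary that makes at most $q$ adaptive queries obeys these rules. So this notion implies $q$-bounded CCA2 security as defined in \cite{CHH07}, even with a final batch. It is stronger in that accepted queries are free. A receiver who counts rejections can keep using a key until the count reaches $q$.
\end{remark}

\paragraph{Notation.} Messages have an arbitrary fixed polynomial length. The parameters $n,k,q$ are polynomially bounded functions of $\lambda$. The polynomial hidden in $\poly(\lambda)$ depends on the underlying scheme and the message length, but not on $n$, $k$ or $q$. Running times assume random access to the keys.

\subsection{Our Contributions}

Our main result is a trade-off between the size of the keys and the size of the ciphertexts.

\begin{theorem}\label{thm:main}
Assume that a CPA-secure public-key encryption scheme exists. For all $n,k\ge1$ there is a black-box construction from it of a public-key encryption scheme with the following properties.
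\begin{itemize}
\item It is CCA-secure up to $q=nk^2$ rejections.
\item The key size and the key generation time are $n\cdot\poly(\lambda)$.
\item The ciphertext size and the encryption and decryption times are $k\cdot\poly(\lambda)$.
\end{itemize}
Decryption is deterministic and stateless.
\end{theorem}

Three choices of $(n,k)$ are of particular interest.

\begin{cor}\label{cor:main}
For every $q$, any CPA-secure scheme yields schemes that are CCA-secure up to $q$ rejections, with each of the following guarantees, up to $\poly(\lambda)$ factors.
\begin{itemize}
\item \textbf{(Balanced):} all sizes and running times are $q^{1/3}$.
\item \textbf{(Short ciphertexts):} the ciphertext size and the encryption and decryption times are independent of $q$, and the keys have size $q$.
\item \textbf{(Short keys):} the key size is independent of $q$, and ciphertexts have size $\sqrt q$.
\end{itemize}
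\end{cor}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Construction & Public key & Ciphertext & Attack withstood\\
\hline\hline
\cite{CHH07}, black-box & $q^2$ & $q$ & $q$ queries\\
\hline
\cite{CHH07}, non-black-box & $q$ & $q$ & $q$ queries and a batch\\
\hline
\cite{CDMW08}, black-box & $q$ & $q$ & $q$ queries and a batch\\
\hline\hline
This paper, balanced & $q^{1/3}$ & $q^{1/3}$ & $q$ rejections and a batch\\
\hline
This paper, short ciphertexts & $q$ & $1$ & $q$ rejections and a batch\\
\hline
This paper, short keys & $1$ & $q^{1/2}$ & $q$ rejections and a batch\\
\hline
\end{tabular}
\caption{Constructions from an arbitrary CPA-secure scheme. Sizes are stated up to $\poly(\lambda)$ factors.}
\label{tab:compare}
\end{table}

Table~\ref{tab:compare} places these bounds next to the earlier ones. The short-key variant also removes the need to know $q$ at key generation: one key pair serves all values of $q$, and each sender picks its own (Theorem~\ref{thm:dynamic}).

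We do not obtain unbounded CCA security, and we do not prove that the trade-off $q=nk^2$ is optimal. A proof that black-box constructions must grow with $q$ at all would separate CPA from CCA security.

\subsection{Technical Overview}

The difficulty is that a CPA-secure scheme may behave arbitrarily on malformed ciphertexts. For example, there may be a ciphertext that decrypts correctly exactly when a chosen bit of the secret key is $1$. Earlier constructions allow each query to leak a bit, and include enough keys to survive $q$ such leaks. We arrange for each query to leak far less than a bit.

\subsubsection{A chain with a noisy threshold}

Our ciphertext contains a chain of $L\approx k$ \emph{layers}. Layer $t$ encrypts a seed $\sigma_t$, and this seed determines both the plaintext and the encryption coins of layer $t-1$. So whoever opens layer $t$ can check layer $t-1$ by re-encrypting it, as in \cite{FO99}. The top layer uses fresh coins. This avoids circularity, but it means that the top layer cannot be checked.

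The \emph{level} of a ciphertext is the length of its longest consistent initial segment of layers. Consecutive layers use disjoint sets of keys. Suppose that we are missing one secret key. A layer that uses this key can still be opened through the layer above it, unless it is the last consistent layer. So we can compute the level up to an error of $1$.

The level is therefore a statistic of sensitivity $1$ in each key. The receiver accepts with a probability that rises smoothly from almost $0$ at level $0$ to almost $1$ at level $L$. One answer is then differentially private \cite{DMNS06} with respect to each key, with privacy parameter about $1/k$. As in advanced composition \cite{DRV10}, a key can endure about $k^2$ such answers.

Using differential privacy to hide an algorithm's internal randomness from an adaptive adversary is an idea of Hassidim et al.\ \cite{HKMMS20}. Beimel et al.\ \cite{BKMNSS22} combined it with consulting only a few of many copies in each query. We keep a separate budget for each key, in the spirit of \cite{KMS21}, and we essentially pay only for rejections, as in the sparse vector technique \cite{DNRRV09}. Differential privacy has been applied to decryption for a different purpose in approximate homomorphic encryption \cite{LMSS22}.

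\subsubsection{From privacy to negligible advantage}

Privacy lets us simulate the decryption oracle without one key, but only up to a constant multiplicative distortion of probabilities. This does not give negligible distinguishing advantage, and the distortion would accumulate over the $L$ steps of a hybrid argument.

To remove the distortion, we take the underlying scheme to be non-malleable, which requires no further assumption \cite{CDMW08}. Our reduction first runs the adversary against the distorted oracle. It then sends everything that it could not decrypt to its own challenger, in a single batch. From the answers it computes the exact likelihood ratio of the run, and corrects for it by rejection sampling. (This step resembles the artificial abort of Waters \cite{Wat05}.) Privacy guarantees that the ratio is almost always at most a constant, so the correction costs only a constant factor in the advantage.

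\subsubsection{Hiding which keys are used}

So far we can handle about $k^2$ queries. To gain the factor $n$, we publish $2\lambda n$ keys and let each ciphertext use $2\lambda$ of them, chosen at random. Each seed is secret-shared among $\lambda$ keys, so it stays hidden if just one of them is within its budget. A query is charged to only $\lambda$ keys. Hence about $nk^2$ queries are needed before a constant fraction of all keys exceed their budgets.

This helps only if the adversary cannot tell which keys the challenge uses. We put the selection, the message, and a seed for masking the chain into a \emph{header}. The header is encrypted under two further keys \cite{NY90}, with coins derived from layer $1$. It can be checked completely, so these two keys need no budget. The chain thus protects the header while the header hides the keys of the chain. We resolve this mutual dependence by postponing the analysis of the bad event to the last hybrid. Both the nesting and the postponed analysis follow Myers and shelat \cite{MS09} and Hohenberger, Lewko and Waters \cite{HLW12}.

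\section{Preliminaries on Encryption}

Efficient adversaries are circuit families of polynomial size, and all assumptions are made against such adversaries. In a hybrid argument with polynomially many steps, the worst step can be hardwired into the reduction. So it suffices to show that each step has a negligible effect. A coin of rational bias can be sampled with error $2^{-\lambda}$, and our reductions ignore this error.

\paragraph{Correctness.} A public-key encryption scheme is a triple $(\Gen,\Enc,\Dec)$ of polynomial-time algorithms, where $\Dec$ is deterministic. A key pair $(\pk,\sk)$ is \emph{good} if $\Dec(\sk,\Enc(\pk,x;\theta))=x$ for all plaintexts $x$ and all coins $\theta$. We require that $\Gen(1^\lambda)$ outputs a good pair with probability $1-\negl(\lambda)$. Any CPA-secure scheme with negligible decryption error can be brought into this form in a black-box way \cite{DNR04}. By unambiguous padding, we assume that all ciphertexts for a given $\lambda$ have the same length.

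\paragraph{Non-malleability.} We use the following form of the definition (cf.\ \cite{BS99}).

\begin{definition}
Consider an adversary that receives $\pk$, chooses plaintexts $x_0,x_1$, and receives $c^*\leftarrow\Enc(\pk,x_d)$. It then submits one list of ciphertexts, all different from $c^*$, receives their decryptions, and outputs a bit. The scheme is \emph{NM-CPA-secure} if, for every efficient adversary, the probabilities of output $1$ for $d=0$ and for $d=1$ differ negligibly. It is \emph{CPA-secure} if this holds for adversaries that submit no list.
\end{definition}

\begin{theorem}[\cite{CDMW08}]\label{thm:nm}
For every polynomial plaintext length, there is a black-box construction of an NM-CPA-secure scheme from any CPA-secure scheme.\footnote{In the formulation of \cite{CDMW08}, the final bit is computed by a separate algorithm that sees only the decrypted list. This is equivalent, since the adversary can pass on its state by appending encryptions of plaintexts other than $x_0,x_1$.}
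\end{theorem}

\paragraph{Symmetric primitives and signatures.} CPA-secure encryption implies one-way functions. These give the remaining tools by standard black-box constructions \cite{HILL99,GGM86,Rom90,Gol04}.

\begin{fact}\label{fact:tools}
If one-way functions exist then, for every polynomially bounded $D$, so do the following, with running time $D\cdot\poly(\lambda)$.
\begin{itemize}
\item A pseudorandom generator from $\lambda$ bits to $D$ bits.
\item A pseudorandom function from $D$ bits to $\lambda$ bits, with a $\lambda$-bit key.
\item A strongly unforgeable one-time signature scheme for $D$-bit messages, with verification keys of length $\poly(\lambda)$. That is, after at most one signing query, no efficient adversary can produce a new valid message--signature pair, except with negligible probability.
\end{itemize}
\end{fact}

For the last item, sign each pair (position, message bit) separately with a strongly unforgeable signature scheme.

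\section{A Generic Construction}\label{sec:construction}

We now describe the scheme of Theorem~\ref{thm:main}. Let $(\Gen,\Enc,\Dec)$ be the NM-CPA-secure scheme from Theorem~\ref{thm:nm}, with plaintexts long enough for the pairs used below. After increasing $n$ by a factor of less than two, we may assume that it is a power of two.

\paragraph{Parameters.} Set
\[
q=nk^2,\qquad h=3\lambda^2k,\qquad L=2h,\qquad \eta=\frac{\lambda}{h},\qquad C=\frac{1}{\lambda\eta^2}=9\lambda k^2 .
\]
Here $L$ is the number of layers, $\eta$ is the privacy parameter of one answer, and $C$ will be the budget of a key. For $0\le\ell\le L$ define the acceptance probability
\[
p(\ell)=\frac{1}{1+(1+\eta)^{h-\ell}}.
\]
Decreasing $\ell$ by one multiplies the odds of rejection, $(1-p(\ell))/p(\ell)$, by exactly $1+\eta$. Since $(1+\eta)^h\ge2^{\eta h}=2^\lambda$, we also have
\begin{equation}\label{eq:ends}
p(0)\le2^{-\lambda}\qquad\text{and}\qquad 1-p(L)\le2^{-\lambda}.
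\end{equation}

\paragraph{Key Generation.} Let $I=\bits\times[\lambda]\times[n]$, viewed as an array with $2\lambda$ rows and $n$ columns. Sample independent pairs $(\pk_i,\sk_i)\leftarrow\Gen(1^\lambda)$ for $i\in I\cup\{A,B\}$, and a pseudorandom function $F$. The public key consists of all the $\pk_i$. The secret key consists of the public key, the key of $F$, and all the $\sk_i$ except $\sk_B$.

\paragraph{Layers and Headers.} A \emph{selection} $s\in[n]^{\bits\times[\lambda]}$ picks one key in each row. For $t\in[L]$ and $a\in[\lambda]$, let
\[
i_s(t,a)=\big(t\bmod2,\;a,\;s_{t\bmod2,\,a}\big)\in I,\qquad P_s(t)=\{i_s(t,a):a\in[\lambda]\}.
\]
We call $P_s(t)$ the \emph{team} of layer $t$. A selection defines just two teams, one for the even layers and one for the odd layers, and they are disjoint.

Fix a selection $s$ and a signature verification key $\vk$. Given a seed $\sigma\in\bits^\lambda$ and a string $\rho$, read from disjoint parts of $\rho$ shares $x_1,\dots,x_{\lambda-1}\in\bits^\lambda$ and encryption coins $\theta_1,\dots,\theta_\lambda$. Put $x_\lambda=\sigma\oplus x_1\oplus\dots\oplus x_{\lambda-1}$ and define
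\[
\Lay_t(\sigma;\rho)=\Big(\Enc\big(\pk_{i_s(t,a)},(\vk,x_a);\theta_a\big)\Big)_{a\in[\lambda]} .
\]
To \emph{open} a purported layer $t$, decrypt its $a$-th entry with $\sk_{i_s(t,a)}$ for each $a$. If every result has the form $(\vk,x_a)$, return $x_1\oplus\dots\oplus x_\lambda$. Otherwise return $\bot$. With good keys, $\Lay_t(\sigma;\rho)$ opens to $\sigma$ for every $\rho$.

Similarly, for $\kappa\in\bits^\lambda$ and a message $m$, read coins $\theta_A,\theta_B$ from disjoint parts of $\rho$ and define
\[
\Head(\kappa,m;\rho)=\Big(\Enc\big(\pk_A,(\kappa,m);\theta_A\big),\ \Enc\big(\pk_B,(\kappa,m);\theta_B\big)\Big).
\]
All strings $\rho$ have one common length $\poly(\lambda)$ that suffices for both uses.

We use two pseudorandom generators with $\lambda$-bit seeds. The output of $G$ is a pair $(\sigma,\rho)$. The output of $M$ is a pair $(s,z)$, where $s$ is a selection and $z$ is a mask as long as $L$ layers.

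\paragraph{Encryption.} To encrypt $m$:
\begin{enumerate}
\item Sample a one-time signature key pair with verification key $\vk$, and uniform $\kappa,\sigma_L,\rho_L$. Let $(s,z)=M(\kappa)$.
\item For $t=L,\dots,1$, let $c_t=\Lay_t(\sigma_t;\rho_t)$ and $(\sigma_{t-1},\rho_{t-1})=G(\sigma_t)$.
\item Let $c_0=\Head(\kappa,m;\rho_0)$ and $y=(c_1,\dots,c_L)\oplus z$.
\item Output $\ct=(\vk,c_0,y,\Sign(c_0,y))$.
\end{enumerate}

\paragraph{Decryption.} To decrypt $\ct$:
\begin{enumerate}
\item Check the format and the signature, and decrypt the first half of $c_0$ with $\sk_A$ to a pair $(\kappa,m)$. If any of this fails, define the level of $\ct$ to be $0$ and output $\bot$. Otherwise let $(s,z)=M(\kappa)$ and $(c_1,\dots,c_L)=y\oplus z$.
\item For each $t\in[L]$, open $c_t$ and call the result $\sigma_t$. Layer $t$ is \emph{consistent} if $\sigma_t\ne\bot$ and, for $(\sigma',\rho')=G(\sigma_t)$,
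\[
c_{t-1}=\begin{cases}\Lay_{t-1}(\sigma';\rho')&\text{if }t>1,\\ \Head(\kappa,m;\rho')&\text{if }t=1.\end{cases}
\]
The \emph{level} of $\ct$ is the largest $\ell\in\{0,\dots,L\}$ such that layers $1,\dots,\ell$ are all consistent.
\item If $\ell=0$, output $\bot$. If $\ell=L$, output $m$. Otherwise view $F(\ct)$ as a number in $[0,1)$, and output $m$ if it is below $p(\ell)$ and $\bot$ if it is not.
\end{enumerate}
In the last step $p(\ell)$ is computed to within $2^{-\lambda}$, which takes time $\poly(\lambda)$ by repeated squaring.

\paragraph{Correctness and Running Time.} There are $2\lambda n+2$ key pairs, so all of them are good except with negligible probability. In that case every honestly generated ciphertext has level $L$ and decrypts correctly. A ciphertext contains $L\lambda+2=6\lambda^3k+2$ underlying ciphertexts and one signature. Encryption and decryption process each of them a constant number of times and read only $2\lambda+2$ of the key pairs. Together with Fact~\ref{fact:tools}, this gives the sizes and times in Theorem~\ref{thm:main}.

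\paragraph{Decrypting with a Missing Key.} The security proof rests on two properties of the level. In both we assume that all keys are good.

\begin{lemma}\label{lem:header}
Suppose that Step~1 of decryption uses $\sk_B$ and the second half of $c_0$, in place of $\sk_A$ and the first half. Then every ciphertext has the same level as before. If this level is positive, the recovered pair $(\kappa,m)$ is also the same.
\end{lemma}

\begin{proof}
If either variant finds a positive level, then $c_0=\Head(\kappa,m;\rho')$ for the pair $(\kappa,m)$ that it recovered and some $\rho'$. Both halves of $c_0$ then decrypt to this pair, and the two variants proceed identically. Otherwise both find level $0$.
\end{proof}

\begin{lemma}\label{lem:missing}
Let $i\in I$, and let $\ct$ be a ciphertext that passes Step~1 and has selection $s$ and level $\ell$. Given all the keys except $\sk_i$, one can efficiently compute
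\[
\hat\ell=\begin{cases}\ell-1&\text{if }\ell\ge1\text{ and }i\in P_s(\ell),\\ \ell&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
If $i\notin P_s(t)$, we can test the consistency of layer $t$ directly. Now let $i\in P_s(t)$. If $t<L$ then $i\notin P_s(t+1)$, so we can test layer $t+1$. If it is consistent, then $c_t=\Lay_t(\sigma';\rho')$ for $(\sigma',\rho')=G(\sigma_{t+1})$. Hence $c_t$ opens to $\sigma'$, and we can test layer $t$ as well. If $t=L$ or layer $t+1$ is inconsistent, we declare layer $t$ inconsistent without testing it. Let $\hat\ell$ be the level according to these verdicts.

No inconsistent layer is declared consistent, so $\hat\ell\le\ell$. Every layer $t<\ell$ has a consistent layer above it, and so receives the correct verdict. If $\ell\ge1$, layer $\ell$ has no consistent layer directly above it. It is therefore declared inconsistent exactly when $i\in P_s(\ell)$.
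\end{proof}

\section{Security Against an Adaptive Adversary}\label{sec:security}

Fix an efficient adversary $\A$ that submits at most $Q=\poly(\lambda)$ ciphertexts. We may assume that it follows the rules of the game whatever answers it receives. Since decryption is deterministic, we may also assume that it never submits the same ciphertext twice. Throughout, we disregard the negligible event that some key pair is not good.

Stars denote the values used in the challenge ciphertext. Apart from its header and its signature, the challenge does not depend on $m_0,m_1$. So we sample $\vk^*$, $\kappa^*$, and all its seeds and layers at the start of the game.

\subsection{The Ideal Oracle and the Load of a Key}

We first replace the decryption algorithm by the following \emph{ideal oracle}, both for adaptive queries and for the batch.
\begin{quote}
A ciphertext whose verification key is $\vk^*$ is treated as failing Step~1. A ciphertext of level $0$ is answered with $\bot$. A ciphertext of level $\ell\ge1$ is answered with $m$ with probability $p(\ell)$ and with $\bot$ otherwise, using a fresh coin.
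\end{quote}
Call the resulting game $H_L$.

\begin{lemma}\label{lem:ideal}
The probabilities of $b'=b$ in the real game and in $H_L$ differ negligibly.
\end{lemma}

\begin{proof}
First replace $F$ by a random function. As no ciphertext is repeated, its values act as fresh coins. Next reject all ciphertexts that carry $\vk^*$. This matters only if $\A$ submits a correctly signed ciphertext with $\vk^*$, either before the challenge or different from it, and that is a forgery. Finally, use the exact probability $p(\ell)$ for every $\ell\ge1$. By \eqref{eq:ends}, this changes the distribution of each answer by $O(2^{-\lambda})$.
\end{proof}

Next we track how much each key has been exposed. The following quantities appear only in the analysis.

\begin{definition}
An adaptive query of level $\ell\ge1$ with selection $s$ adds $1-p(\ell)$ to the \emph{load} of each of the $\lambda$ keys in $P_s(\ell)$. Queries of level $0$ and ciphertexts in the batch add nothing. Loads are initially zero, and a key is \emph{exhausted} once its load exceeds $C$. Let $X\subseteq I$ be the set of keys that are exhausted at the end of the game.
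\end{definition}

\begin{lemma}\label{lem:few}
In any game in which $\A$ interacts with the ideal oracle, however the challenge is generated, $\Pr[|X|>\lambda n/2]\le e^{-\lambda}$.
\end{lemma}

\begin{proof}
Consider the adaptive queries of positive level, in order. Let $\gamma_u$ indicate that the $u$-th one is rejected, and let $r_u=1-p(\ell_u)$, where $\ell_u$ is its level. Conditioned on everything up to the submission of this query,
\[
\E\big[e^{r_u/2-\gamma_u}\big]=e^{r_u/2}\big(1-(1-e^{-1})r_u\big)\le1 .
\]
Hence $\E[\exp(\sum_u(r_u/2-\gamma_u))]\le1$. The rules of the game give $\sum_u\gamma_u\le q$. By Markov's inequality, $\sum_ur_u\le2(q+\lambda)\le4\lambda q$ except with probability $e^{-\lambda}$. In that case the loads sum to at most $4\lambda^2q$, and so $|X|\le4\lambda^2q/C=4\lambda n/9$.
\end{proof}

Number the adaptive queries in order. Let $T$ be the first one after whose load is added one of the two teams of $s^*$ consists entirely of exhausted keys. Put $T=\infty$ if there is no such query. The game does not stop at $T$. We follow a single event through all the hybrids:
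\[
\mathcal{E}=\{T<\infty\}\cup\{b'=b\}.
\]
By Lemma~\ref{lem:ideal}, it suffices to prove that $\Pr_{H_L}[\mathcal{E}]\le\frac12+\negl(\lambda)$. Note that $\mathcal{E}$ can be decided efficiently by anyone who knows $s^*$, $b$, $b'$, and the levels and selections of the adaptive queries.

\subsection{Removing the Layers}

A \emph{dummy} layer is formed in the same way as a layer of the challenge, with the same keys and the same $\vk^*$, except that all $\lambda$ shares and all encryption coins are uniform and independent of everything else. We define the following games, all with the ideal oracle.
\begin{itemize}
\item In $H_j$, for $0\le j\le L$, layers $j+1,\dots,L$ of the challenge are dummies. The pair $(\sigma_j^*,\rho_j^*)$ is uniform. Layers $j,\dots,1$ and the header are derived from it as in encryption.
\item The game $H_j'$, for $1\le j\le L$, is $H_j$ with layer $j$ replaced by a dummy. We still set $(\sigma_{j-1}^*,\rho_{j-1}^*)=G(\sigma_j^*)$.
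\end{itemize}
For $j=L$ this agrees with the earlier definition of $H_L$.

\begin{lemma}\label{lem:prg}
For every $j\in[L]$, $\big|\Pr_{H_j'}[\mathcal{E}]-\Pr_{H_{j-1}}[\mathcal{E}]\big|\le\negl(\lambda)$.
\end{lemma}

\begin{proof}
In $H_j'$ the uniform seed $\sigma_j^*$ is used only as the input of $G$. Replacing $G(\sigma_j^*)$ by a uniform string gives $H_{j-1}$. A distinguisher for $G$ can generate all keys itself, run the game, and decide $\mathcal{E}$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:peel}
For every $j\in[L]$, $\big|\Pr_{H_j}[\mathcal{E}]-\Pr_{H_j'}[\mathcal{E}]\big|\le\negl(\lambda)$.
\end{lemma}

\begin{proof}
By the definition of $T$, some key in $P_{s^*}(j)$ receives load at most $C$ from the queries $u<T$. Let $\mathcal{E}_a$ be the event that $\mathcal{E}$ holds and $a$ is the least index for which $i_{s^*}(j,a)$ is such a key. Then $\mathcal{E}$ is the disjoint union of $\mathcal{E}_1,\dots,\mathcal{E}_\lambda$. So it suffices to fix $a$ and prove the bound for $\mathcal{E}_a$. We do this with an NM-CPA adversary $\B$, which receives a public key $\pk$ and works in four stages.

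\begin{enumerate}
\item \emph{Setup.} $\B$ samples $b$, the signature keys of the challenge, $\kappa^*$ and $\sigma_j^*$. This determines $s^*$. It sets $i=i_{s^*}(j,a)$ and $\pk_i=\pk$, and generates all other key pairs. It draws uniform shares $x_{a'}$ for $a'\ne a$ and a uniform $x\in\bits^\lambda$. It then asks for an encryption $c^*$ of one of
\[
\Big(\vk^*,\ \sigma_j^*\oplus\bigoplus_{a'\ne a}x_{a'}\Big)\quad(d=0)\qquad\text{or}\qquad(\vk^*,x)\quad(d=1).
\]
It uses $c^*$ as entry $a$ of layer $j$, encrypts the shares $x_{a'}$ with fresh coins for the other entries, and generates the rest of the challenge as in $H_j$. The keys and the challenge are distributed as in $H_j$ if $d=0$, and as in $H_j'$ if $d=1$.

\item \emph{Adaptive queries.} $\B$ runs $\A$ until it submits its batch or halts. If query $u$ fails Step~1 or carries $\vk^*$, then $\B$ answers $\bot$. Otherwise $\B$ knows the message $m$ in its header, and computes $\hat\ell_u$ by Lemma~\ref{lem:missing}. It tosses a coin $\beta_u$ that equals $1$ with probability $p(\hat\ell_u)$. It answers $m$ if $\beta_u=1$ and $\bot$ otherwise.

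\item \emph{One batch.} $\B$ collects all layer entries that the ideal oracle would decrypt with $\sk_i$, from the adaptive queries and from the batch of $\A$. It submits those that differ from $c^*$ to its challenger. An entry equal to $c^*$ decrypts to a pair that starts with $\vk^*$, whatever $d$ is. It occurs in a ciphertext with $\vk\ne\vk^*$, so its layer opens to $\bot$. Thus $\B$ now knows the true level of every submitted ciphertext. It answers the batch as the ideal oracle does, and runs $\A$ to the end.

\item \emph{Correction.} From the true levels $\ell_u$, $\B$ computes the loads and $T$, and decides $\mathcal{E}_a$. It also computes
\[
\Lambda=\prod_{u<T}\Lambda_u,\qquad
\Lambda_u=\begin{cases}p(\ell_u)/p(\hat\ell_u)&\text{if }\beta_u=1,\\ (1-p(\ell_u))/(1-p(\hat\ell_u))&\text{if }\beta_u=0,\end{cases}
\]
where $\Lambda_u=1$ if no coin was tossed for query $u$. If $\mathcal{E}_a$ fails, $\B$ outputs $0$. Otherwise it outputs $1$ with probability $\min\{\Lambda,6\}/6$.
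\end{enumerate}

Fix $d$, and let $\widehat H$ denote the above run. Let $\widetilde H$ be the same run, except that each $\beta_u$ equals $1$ with probability $p(\ell_u)$. The run $\widetilde H$ coincides with $H_j$ (if $d=0$) or with $H_j'$ (if $d=1$), unless a query of level $0$ is accepted. By \eqref{eq:ends}, this has probability at most $Q2^{-\lambda}$.

We now compare $\widehat H$ with $\widetilde H$. Fix all randomness other than the coins $\beta_u$ and the output coin of $\B$. Query $u$, the values $\ell_u$ and $\hat\ell_u$, and whether $u<T$ are then determined by the earlier coins, in the same way in both runs. So the probability of each possible sequence $(\beta_u)_{u<T}$ in $\widetilde H$ is $\Lambda$ times its probability in $\widehat H$. This sequence determines $\Lambda$. It also determines whether $\mathcal{E}_a$ holds: if $T<\infty$ then $\mathcal{E}$ holds and only the loads before $T$ matter, and if $T=\infty$ then the sequence contains all the coins. Therefore
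\begin{equation}\label{eq:change}
6\Pr[\B\text{ outputs }1]=\E_{\widehat H}\big[\mathbf{1}_{\mathcal{E}_a}\min\{\Lambda,6\}\big]=\E_{\widetilde H}\big[\mathbf{1}_{\mathcal{E}_a}\min\{1,6/\Lambda\}\big].
\end{equation}

It remains to show that the truncation rarely matters. This is the privacy analysis.

\begin{claim}\label{claim:privacy}
$\Pr_{\widetilde H}[\mathcal{E}_a\text{ and }\Lambda>6]\le2^{-\lambda}$.
\end{claim}

\begin{proof}
If $\hat\ell_u=\ell_u$ then $\Lambda_u=1$. Otherwise $\hat\ell_u=\ell_u-1$. Write $r=1-p(\ell_u)$. The odds of rejection at $\hat\ell_u$ are $1+\eta$ times those at $\ell_u$, so $p(\hat\ell_u)=(1-r)/(1+r\eta)$. Hence $\Lambda_u=1+r\eta$ if $\beta_u=1$, and $\Lambda_u=(1+r\eta)/(1+\eta)$ if $\beta_u=0$. Conditioned on the past, in $\widetilde H$,
\begin{align*}
\E\big[\Lambda_u^\lambda\big]&=(1+r\eta)^\lambda\big(1-r+r(1+\eta)^{-\lambda}\big)\\
&\le\exp\Big(r\big(\lambda\eta+(1+\eta)^{-\lambda}-1\big)\Big)\ \le\ \exp\big(r\lambda^2\eta^2\big).
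\end{align*}
The last step uses Taylor's bound $(1+\eta)^{-\lambda}\le1-\lambda\eta+\frac{\lambda(\lambda+1)}2\eta^2$.

Let $R$ be the sum of $1-p(\ell_u)$ over the queries $u<T$ with $\hat\ell_u\ne\ell_u$. Applying the last inequality one query at a time gives $\E_{\widetilde H}[\Lambda^\lambda e^{-\lambda^2\eta^2R}]\le1$. By Lemma~\ref{lem:missing}, each query counted in $R$ adds $1-p(\ell_u)$ to the load of key $i$. So $R\le C$ whenever $\mathcal{E}_a$ holds. Since $\lambda^2\eta^2C=\lambda$, Markov's inequality yields
\[
\Pr_{\widetilde H}[\mathcal{E}_a\text{ and }\Lambda>6]\le\Pr_{\widetilde H}\big[\Lambda^\lambda e^{-\lambda^2\eta^2R}>6^\lambda e^{-\lambda}\big]\le(e/6)^\lambda\le2^{-\lambda}.\qedhere
\]
\end{proof}

By \eqref{eq:change} and the claim, $6\Pr[\B\text{ outputs }1]$ is within $(Q+1)2^{-\lambda}$ of $\Pr_{H_j}[\mathcal{E}_a]$ when $d=0$, and of $\Pr_{H_j'}[\mathcal{E}_a]$ when $d=1$. Since $\B$ is an efficient NM-CPA adversary, these two probabilities differ negligibly.
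\end{proof}

\subsection{Removing the Header}

In $H_0$ all layers of the challenge are dummies, and its header is encrypted with fresh coins. The layers still depend on $s^*$, but we can now show that the mask hides this dependence.

\begin{lemma}\label{lem:last}
$\Pr_{H_0}[\mathcal{E}]\le\frac12+\negl(\lambda)$.
\end{lemma}

\begin{proof}
We make four changes, each with a negligible effect on $\Pr[\mathcal{E}]$.
\begin{enumerate}
\item Let the second half of $c_0^*$ encrypt the all-zero string. Neither running the game nor deciding $\mathcal{E}$ requires $\sk_B$, so CPA security for $\pk_B$ applies.
\item Let the oracle read headers with $\sk_B$ instead of $\sk_A$. By Lemma~\ref{lem:header}, no answer and no load changes.
\item Let the first half of $c_0^*$ encrypt the all-zero string. Now $\sk_A$ is not required, so CPA security for $\pk_A$ applies.
\item Replace $(s^*,z^*)=M(\kappa^*)$ by a uniform pair. At this point $\kappa^*$ is used nowhere else, so the pseudorandomness of $M$ applies.
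\end{enumerate}
In the final game the header does not contain $m_b$, and $y^*$ is uniform and independent of $s^*$. So the whole interaction, including $b'$ and the set $X$, is independent of $(b,s^*)$. In particular $\Pr[b'=b]=\frac12$.

Condition on a value of $X$ with $|X|\le\lambda n/2$, and let $X_{g,a}$ be the part of $X$ in row $(g,a)$. The selection $s^*$ is still uniform. By the AM--GM inequality, the team of parity $g$ is contained in $X$ with probability
\[
\prod_{a\in[\lambda]}\frac{|X_{g,a}|}{n}\le\Big(\frac{|X|}{\lambda n}\Big)^\lambda\le2^{-\lambda}.
\]
Lemma~\ref{lem:few} also holds in this game, since its oracle is equivalent to the ideal one. Hence $\Pr[T<\infty]\le2\cdot2^{-\lambda}+e^{-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness and efficiency were shown in Section~\ref{sec:construction}. As $L$ is polynomially bounded, Lemmas~\ref{lem:ideal}, \ref{lem:prg}, \ref{lem:peel} and~\ref{lem:last} show that in the real game
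\[
\Pr[b'=b]\le\Pr_{H_L}[\mathcal{E}]+\negl(\lambda)\le\Pr_{H_0}[\mathcal{E}]+\negl(\lambda)\le\tfrac12+\negl(\lambda).
\]
The construction and the reductions use the underlying primitives and $\A$ only as oracles.
\end{proof}

Corollary~\ref{cor:main} follows by taking $n=k=\lceil q^{1/3}\rceil$, or $(n,k)=(q,1)$, or $(n,k)=(1,\lceil\sqrt q\,\rceil)$.

\section{An Extension and Open Questions}

\paragraph{Letting the sender choose the bound.} For $n=1$, key generation does not depend on $k$. This lets us move the choice of $q$ to encryption time. The same change of model, with the same use of geometrically growing parameters, was introduced for bounded-collusion functional encryption in \cite{AMVY21,GGLW22}.

\begin{theorem}\label{thm:dynamic}
Assume that a CPA-secure public-key encryption scheme exists. Then there is a scheme whose key generation takes only $1^\lambda$ and whose encryption takes an additional input $q$, with the following properties. The ciphertext size and the encryption and decryption times are $\sqrt q\cdot\poly(\lambda)$. For every polynomially bounded $q$, the scheme is CCA-secure up to $q$ rejections when the challenge is encrypted with input $q$. The queries of the adversary may use any values of this input.
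\end{theorem}

\begin{proof}
For $j=0,\dots,\lambda$, generate an independent key pair of the scheme in Section~\ref{sec:construction} with $n=1$ and $k=2^j$. This takes time $\poly(\lambda)$ in total. To encrypt with input $q\le4^\lambda$, use instance $j=\lceil\log_4q\rceil$ and attach $j$ to the ciphertext. Decryption first checks that the length of the ciphertext matches $j$, so it runs in time polynomial in $\lambda$ and its input length.

An adversary for the bound $q$ gives an adversary for instance $j=\lceil\log_4q\rceil$. The reduction generates the other instances itself, and forwards the challenge request and the ciphertexts labelled $j$. Whenever it forwards an adaptive query, fewer than $q\le4^j$ of the forwarded queries have been rejected. Since $k=2^j$ is polynomially bounded, Theorem~\ref{thm:main} applies.
\end{proof}

\paragraph{Limits of the approach.} The two factors in $q=nk^2$ have separate sources. The factor $n$ counts the keys that the adversary has to exhaust. The factor $k^2$ arises because the acceptance probability must go from $0$ to $1$ in about $k$ steps, and detecting a change of $1/k$ takes about $k^2$ samples. We do not know how to improve either factor.

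\begin{question}
Does CPA-secure encryption imply $q$-bounded CCA-secure encryption with keys and ciphertexts of size $q^{c}\cdot\poly(\lambda)$ for some $c<1/3$? Does it do so for every $c>0$?
\end{question}

\end{document}
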